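# Asymptotic Results for Exit Times of Heavy-tailed Random Walks from Cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Brownian motion stay in a cone up to time $n$ with probability of order $n^{-p/2}$, where $p>2$. A centred random walk is known to do the same if its steps have a finite $p$-th moment. We study the exit time when only a moment of order $2+\delta$ is assumed. For Lipschitz cones we show that, if the heavy tail charges the interior of the cone, survival is caused by one large jump at the beginning of the path. This gives the exact decay rate without regular variation. For smooth cones we give an explicit series whose convergence is necessary and sufficient for the Brownian rate. For regularly varying steps we also obtain a conditional functional limit theorem and the decay rate of excursion probabilities.

## 1. Introduction

Random walks killed on leaving a cone appear in queueing theory, in the enumeration of lattice paths and in models of non-colliding particles. The basic quantity in these problems is the tail of the exit time. In this work we determine it for centred walks whose steps are too heavy for the existing theory.

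Let $S$ be a random walk in $\mathbb R^d$ whose step $X$ has mean zero and identity covariance, and let $\tau$ be its exit time from a cone $K$. Let $u$ be the positive harmonic function of $K$ that vanishes on the boundary, and let $p$ be its degree of homogeneity. For $p>2$, Denisov and Wachtel (2015) proved that
$$\mathbf P_x\{\tau>n\}\sim V(x)\,n^{-p/2}\qquad\text{if }\mathbf E|X|^p<\infty. \tag{1.1}$$
They also observed that the order of this moment cannot be lowered in general. Their geometric assumptions were relaxed in Denisov and Wachtel (2019, 2024), where the $p$-th moment is still assumed. Further developments concern the Martin boundary (Duraj et al., 2022), Weyl chambers (Denisov et al., 2025), non-lattice local limit theorems (Pham et al., 2026) and walks attracted to stable laws (Cygan et al., 2024).

Two questions remain. What is the decay rate when $p>2$, the variance is finite and $\mathbf E|X|^p=\infty$? For exactly which walks is the rate in (1.1) correct? The only sharp answer to the first question that we know of is due to Denisov and Wachtel (2012). It concerns the chamber $\{y_1<\dots<y_d\}$ and i.i.d. coordinates with power tails of index in $(d-2,d-1)$, where an early jump along the boundary is decisive.

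Our approach comes from one-dimensional processes with negative drift. Xu (2021), building on Durrett (1980) and Vatutin and Zheng (2012), classified the paths of a heavy-tailed Lévy process by the time of their first large jump. He showed that late jumps can be neglected and that the time of the early jump has a size-biased law. A centred walk has no drift, but a cone with $p>2$ makes the exit time integrable, and this turns out to be enough for the same mechanism.

In the first part of this work we treat all cones lying above a Lipschitz graph, which include all proper convex cones. Let $h(y)$ be the probability that Brownian motion started at $y$ stays in $K$ up to time $1$. Suppose that $\mathbf E|X|^{2+\delta}<\infty=\mathbf E|X|^p$. A special case of Theorem 4.1 reads
$$\mathbf P_x\{\tau>n\}=\mathbf E_x[\tau]\cdot\mathbf E\big[h(X/\sqrt n)\big]+o\Big(\mathbf E\big[(|X|/\sqrt n\wedge1)^p\big]\Big).$$
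The first term dominates whenever a fixed proportion of the large steps points well inside $K$. If, in addition, $X$ is regularly varying with index $\alpha\in(2,p)$, then
$$\mathbf P_x\{\tau>n\}\sim C\cdot\mathbf E_x[\tau]\cdot\mathbf P\{|X|>\sqrt n\}.$$
We also treat the critical index $\alpha=p$, and for $\alpha<p$ we identify the scaling limit of the conditioned walk.

In the second part we answer the second question, among walks with $2+\delta$ moments, for a class of cones containing the smooth ones. For a suitable interior vector $e$, and with $u=0$ outside $K$, Theorem 5.2 shows that the rate in (1.1) holds if and only if
$$\sum_{n\ge1}n^{-p/2}\,\mathbf E\big[u(X+\sqrt n\,e);\,|X|>\sqrt n\big]<\infty .$$
Depending on the direction of the large steps, this can be a moment condition of order $p$ or of any order in $(2,p-1]$.

As an application, we find the probability that a heavy-tailed lattice walk makes a long excursion between two fixed points of $K$. One large jump is needed at each end.

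We borrow from Denisov and Wachtel (2015, 2019) the use of strong approximation with a small shift into the cone. The additional ingredient is a bound for the paths on which the approximation fails. It involves only those large jumps that land in $K$. We do not determine the rate when the Brownian rate fails and the large steps avoid the interior of $K$; see Remark 5.3.

Section 2 collects facts about Brownian motion in cones. Section 3 compares the walk with Brownian motion. The single-jump formula is proved in Section 4 and the series criterion in Section 5. Excursions are studied in Section 6.

**Notation.** The letters $C,c$ denote positive constants that may change from line to line. They may depend on the cones and on the law of $X$, and in Section 4 also on the starting point. We write $f\asymp g$ if $cg\le f\le Cg$.

## 2. Preliminaries

Let $X_1,X_2,\dots$ be independent copies of $X$. Under $\mathbf P_x$, let $S_n=x+X_1+\dots+X_n$ and $\tau:=\inf\{n\ge0:S_n\notin K\}$. The next two conditions are assumed throughout.

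**Condition 2.1.** $K\ne\mathbb R^d$ is a non-empty open cone, and there is a vector $e$ such that $y+e+z\in K$ for all $y\in K$ and $|z|\le1$.

Thus $K$ is the region above the graph of a Lipschitz function. Let $u$ be its positive harmonic function vanishing on $\partial K$, extended by zero to $\mathbb R^d$. It is homogeneous of some degree $p>0$.

**Condition 2.2.** $X$ has mean zero and identity covariance, and $\mathbf E|X|^{2+\delta}<\infty$ for some $\delta\in(0,1)$ with $2+\delta<p$.

Let $B$ be a standard Brownian motion and $\sigma_y:=\inf\{t\ge0:y+B_t\notin K\}$. Put
$$h_t(y):=\mathbf P\{\sigma_y>t\},\qquad h:=h_1,$$
so that $h_0=\mathbf 1_K$ and $h_t(y)=h(y/\sqrt t)$. Let $k_t(y,z)$ be the transition density of Brownian motion killed on leaving $K$. By Bañuelos and Smits (1997), we can normalize $u$ so that
$$t^{p/2}h_t(y)\to u(y)\quad\text{as }t\to\infty. \tag{2.1}$$
For domains above a Lipschitz graph, Varopoulos (2003) and Gyrya and Saloff-Coste (2011, Chapter 5) give, uniformly in $y,z\in K$ and $t>0$,
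$$h_t(y)\asymp\frac{u(y)}{u(y+\sqrt t\,e)},\qquad k_t(y,z)\le C\,h_t(y)\,t^{-d/2}\exp\{-c|y-z|^2/t\}. \tag{2.2}$$
Condition 2.1 and (2.1) yield the following monotonicity, which we use without further comment:
$$h_t(y+z)\le h_t(y+re),\qquad u(y+z)\le u(y+re),\qquad y\in\mathbb R^d,\ |z|\le r.$$
The next lemma is proved in the Appendix.

**Lemma 2.3.** *There are $q_0>0$ and $\beta\in(0,1)$ with the following properties.*

*(i) For $y\in K$, $r,t>0$ and $\lambda\ge1$, both $f=u$ and $f=h_t$ satisfy $f(y+\lambda re)\le C\lambda^{q_0}f(y+re)$.*

*(ii) For $y\in K$ and $s,t>0$,*
$$h_t(y)\le Ch_{2t}(y),\qquad h_t(y+\sqrt t\,e)\ge c,\qquad h_t(y)\,h_s(y+\sqrt t\,e)\le Ch_s(y).$$

*(iii) For all $y$ and $t>0$, $h_t(y)\le C(|y|/\sqrt t\wedge1)^p$.*

*(iv) For $y\in\mathbb R^d$, $0<r\le\sqrt t$ and $|z|+\sqrt s\le r/2$,*
$$|h_{t-s}(y+z)-h_t(y)|\le C\Big(\frac{|z|+\sqrt s}{r}\Big)^\beta h_t(y+re).$$

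*(v) For $y\neq0$, $z\in\mathbb R^d$ and $0\le s\le t/2$,*
$$|h_{t-s}(y+z)-h_t(y)|\le C\Big(\frac{|z|+\sqrt s}{|y|\wedge\sqrt t}\wedge1\Big)^\beta\Big(\frac{|y|+|z|}{\sqrt t}\wedge1\Big)^p.$$

We also need the strong approximation of Götze and Zaitsev (2009); see Lemma 17 in Denisov and Wachtel (2015). For each integer $t\ge1$, the walk and $B$ can be coupled so that
$$\mathbf P\Big\{\sup_{s\le t}|S_{\lfloor s\rfloor}-S_0-B_s|>z\Big\}\le Ctz^{-2-\delta},\qquad z>0.$$
Put $\gamma:=\delta/4$. For $r\ge1$ and $t\le16r^2$ it follows that
$$G:=\Big\{\sup_{s\le t}|S_{\lfloor s\rfloor}-S_0-B_s|\le r^{1-\gamma}\Big\}\quad\text{satisfies}\quad\mathbf P\{G^c\}\le Cr^{-\gamma}. \tag{2.3}$$

Finally, let $K_+$ be the set of $x\in K$ such that for every $s>0$ there is $m$ with $\mathbf P_x\{\tau>m,\,S_m\in K+se\}>0$. By Lemma 3.4 below, $K_+$ contains a translate of $K$.

## 3. Asymptotic results for paths without large jumps

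Fix a time horizon $n$. For $r\ge1$ define
$$w_r(y):=h_n(y+re),\qquad v_r(y):=\Big(\frac{|y|^2+r^2}{|y|^2+n}\Big)^{p/2}.$$
For $r\le\sqrt n$ we have $v_r(y)\asymp((|y|+r)/\sqrt n\wedge1)^p$, and hence $w_r\le Cv_r$. No constant below depends on $n$ or $r$.

### 3.1. Estimates on one time block

We first consider the event on which the coupling succeeds. Let $\kappa:=\gamma(\beta\wedge\frac12)$.

**Lemma 3.1.** *Let $r\ge1$, and let $s,t$ be integers with $0\le s\le n/4$, $t\ge r^2$ and $s+t\le n\wedge16r^2$. Then $h_{n-s-t}+w_{2r}\le Cw_r$ on $K$. Moreover, for $y\in K$ and $G$ as in (2.3),*
$$\big|\mathbf E_y[h_{n-s-t}(S_t);\tau>t,G]-h_{n-s}(y)\big|\le Cr^{-\kappa}w_r(y), \tag{3.1}$$
$$\mathbf E_y[w_{2r}(S_t);\tau>t,G]\le Ch_{n-s}(y)+Cr^{-\kappa}w_r(y). \tag{3.2}$$

*Proof.* Lemma 2.3(i) gives $w_{2r}\le Cw_r$. If $s+t\le n/2$, then $h_{n-s-t}\le Ch_n\le Cw_r$. Otherwise $r^2\ge n/32$, and $w_r\ge c$ on $K$ by Lemma 2.3(i) and (ii).

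Put $\rho:=r^{1-\gamma}$. We have
$$|h_{n-s}(y\pm\rho e)-h_{n-s}(y)|\le Cr^{-\beta\gamma}w_r(y). \tag{3.3}$$
This is Lemma 2.3(iv) when $\rho|e|\le r/2$. In the remaining case $r$ is bounded and monotonicity suffices.

On $G$, Condition 2.1 gives
$$\mathbf 1_{\{\sigma_{y-\rho e}>t\}}h_{n-s-t}(y-\rho e+B_t)\le\mathbf 1_{\{\tau>t\}}h_{n-s-t}(S_t)\le\mathbf 1_{\{\sigma_{y+\rho e}>t\}}h_{n-s-t}(y+\rho e+B_t).$$
The outer terms have expectations $h_{n-s}(y-\rho e)$ and $h_{n-s}(y+\rho e)$. The left term is at most $C(1+|B_t|/r)^{q_0}w_r(y)$. By the Cauchy–Schwarz inequality, its expectation on $G^c$ is at most $Cr^{-\gamma/2}w_r(y)$. Together with (3.3) this proves (3.1).

With $y':=y+\rho e$, the same comparison, (2.2) and Lemma 2.3(i)–(ii) bound the left side of (3.2) by
$$\int_Kk_t(y',z)\,h_n\big(y'+(|z-y'|+2r)e\big)\,dz\le Ch_t(y')\,h_n(y'+\sqrt t\,e)\le Ch_n(y').$$
Since $h_n\le h_{n-s}$, (3.3) completes the proof. ∎

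To control $G^c$ we use an elementary consequence of $\mathbf EX=0$.

**Lemma 3.2.** *Let $y\in\mathbb R^d$, $s>0$ and $D\subset\mathbb R^d$. Let $f\ge0$ be $C^2$ on the ball $\{y+z:|z|\le s/2\}$, with $s|\nabla f|+s^2|\nabla^2f|\le Lf(y)$ there. Suppose that $f(y+z)\le L(|z|/s)^2f(y)$ for all $z\in D$ with $|z|>s/2$. Then*
$$\mathbf E[f(y+X);X\in D]\le(1+3Ld/s^2)f(y).$$

*Proof.* For every $z$,
$$f(y+z)\mathbf 1_D(z)\le f(y)+\nabla f(y)\cdot z+3Lf(y)|z|^2/s^2.$$
For $|z|\le s/2$ this is Taylor's formula. For $|z|>s/2$ use $|\nabla f(y)\cdot z|\le2Lf(y)|z|^2/s^2$. Now take expectations. ∎

Fix $\Lambda\ge4$ and $q\in[1,2)$. Call a positive function $\varphi$ an *$(r,q)$-weight* if, for every $y\in K$:

- on the ball of radius $r/2$ about $y$, it is $C^2$ with $\varphi\asymp\varphi(y)$ and $r|\nabla\varphi|+r^2|\nabla^2\varphi|\le C\varphi(y)$;
- $\varphi(y+z)\le C(|z|/r)^q\varphi(y)$ whenever $y+z\in K$ and $r/2<|z|\le\Lambda(|y|+r)$.

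For $1\le r\le\sqrt n$, direct differentiation shows that $v_r$ is an $(r,1)$-weight. Define
$$g_\varphi(y):=\mathbf E\big[\varphi(y+X);\,y+X\in K,\ |X|>\Lambda(|y|+r)\big].$$

**Lemma 3.3.** *For an $(r,q)$-weight $\varphi$, $y\in K$, $t\le16r^2$ and any event $H$,*
$$\mathbf E_y[\varphi(S_t);\tau>t,H]\le C\,\mathbf P\{H\}^{1-q/2}\varphi(y)+C\sum_{i<t}\mathbf E_y[g_\varphi(S_i);\tau>i].$$

*Proof.* Call step $i$ large if $|X_i|>\Lambda(|S_{i-1}|+r)$. Let $\mathcal N_t$ be the event that $\tau>t$ and none of the first $t$ steps is large. Applying Lemma 3.2 repeatedly with $f=\varphi^{2/q}$ and $s=r$, we get
$$\mathbf E_y[\varphi(S_t)^{2/q};\mathcal N_t]\le(1+C/r^2)^t\varphi(y)^{2/q}\le C\varphi(y)^{2/q}.$$
Hölder's inequality bounds the contribution of $H\cap\mathcal N_t$ by the first term. It also gives $\mathbf E_z[\varphi(S_l);\mathcal N_l]\le C\varphi(z)$ for all $z\in K$ and $l\le t$. On $\{\tau>t\}\setminus\mathcal N_t$, let $i+1$ be the last large step and apply this bound at time $i+1$. Summing over $i$ gives the second term. ∎

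### 3.2. Iteration and a lower bound

Let $J\ge0$ and $3\cdot4^J\le T\le n$ be integers. Define $N>J$ by $4^N\le T+4^J<4^{N+1}$, and set
$$r_j:=2^j,\qquad t_j:=4^j-4^J\quad(J\le j<N),\qquad t_N:=T. \tag{3.4}$$
Each block $[t_j,t_{j+1}]$ satisfies the assumptions of Lemma 3.1 with $r=r_j$ and $s=t_j$. We use independent couplings in different blocks.

Suppose that non-negative numbers $a_j,b_j$ satisfy, for some $C_0\ge1$,
$$|a_{j+1}-a_j|\le\varepsilon_jb_j,\qquad b_{j+1}\le C_0a_j+\varepsilon_jb_j. \tag{3.5}$$
Then $C_0a_j\vee b_j$ grows by a factor of at most $1+C_0\varepsilon_j$ at step $j$. Therefore
$$C_0a_j\vee b_j\le(C_0a_J\vee b_J)\exp\Big\{C_0\sum_{i\ge J}\varepsilon_i\Big\}. \tag{3.6}$$

**Lemma 3.4.** *There are $A\ge1$ and $\eta\in(0,1)$ with the following property. For $y\in K+Ae$ and $T\ge3A^2$ there is an event*
$$E_T\subset\big\{\tau>T,\ |X_i|\le\sqrt{i+A^2}\text{ for all }i\le T\big\}$$
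*such that*
$$\tfrac12h_n(y)\le\mathbf E_y[h_{n-T}(S_T);E_T]\le2h_n(y)\quad\text{for all }n\ge T, \tag{3.7}$$
$$\mathbf P_y\{E_T,\,S_T\in K+\eta\sqrt T\,e\}\ge c\,h_T(y). \tag{3.8}$$

*Proof.* Let $A=2^J$. Let $E_{t_j}$ be the event that $\tau>t_j$ and the coupling succeeds in all blocks before $t_j$. Since $B$ is continuous, every step in a successful block $j$ has length at most $2r_j^{1-\gamma}$. For large $J$ this is at most $r_j=\sqrt{t_j+A^2}$, which gives the inclusion.

Put $a_j:=\mathbf E_y[h_{n-t_j}(S_{t_j});E_{t_j}]$ and $b_j:=\mathbf E_y[w_{r_j}(S_{t_j});E_{t_j}]$. By Lemma 3.1, (3.5) holds with $\varepsilon_j=C2^{-\kappa j}$. Moreover $a_J=h_n(y)$, and $b_J\le Ch_n(y)$ by Lemma 2.3(i). From (3.6) we get $|a_N-a_J|\le C2^{-\kappa J}h_n(y)$. This is (3.7) for large $J$.

If $z\notin K+\eta\sqrt T e$, then $h_T(z-\eta\sqrt Te)=0$, so $h_T(z)\le C\eta^\beta$ by Lemma 2.3(iv). Using (3.7) with $n=2T$ and $n=T$, the left side of (3.8) is at least $\frac12h_{2T}(y)-C\eta^\beta h_T(y)$. It remains to take $\eta$ small. ∎

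In particular $K+Ae\subset K_+$. Put $W(x):=\liminf_nn^{p/2}\mathbf P_x\{\tau>n\}$. From (3.7) with $T=n$, (2.1) and Fatou's lemma,
$$W\ge u/2\ \text{ on }K+Ae,\qquad W(x)\ge\mathbf E_x[W(S_\nu);\nu<\tau] \tag{3.9}$$
for every stopping time $\nu$. Hence $W>0$ on $K_+$.

## 4. Asymptotic results for exit times

Fix a cone $K'$ whose interior contains $\overline K\setminus\{0\}$. The choice $K'=\mathbb R^d$ is allowed. A smaller $K'$ lets us ignore heavy tails that point away from $K$. Define
$$\Phi(n):=n^{-p/2}+\mathbf E\big[(|X|/\sqrt n\wedge1)^p;X\in K'\big].$$
Then $\Phi$ is non-increasing, $n^{p/2}\Phi(n)$ is non-decreasing, and $\Phi(n)\le Cn^{-1-\delta/2}$.

**Theorem 4.1.** *For every $x\in K$ we have $\mathbf P_x\{\tau>n\}\le C\Phi(n)$, and hence $\mathbf E_x[\tau]<\infty$.*

*(1) If $\mathbf E[|X|^p;X\in K']<\infty$, then $n^{p/2}\mathbf P_x\{\tau>n\}$ has a finite limit, which is positive for $x\in K_+$.*

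*(2) If $\mathbf E[|X|^p;X\in K']=\infty$, then*
$$\mathbf P_x\{\tau>n\}=\mathbf E_x[\tau]\cdot\mathbf E\big[h(X/\sqrt n)\big]+o(\Phi(n)). \tag{4.1}$$
*Suppose in addition that, for some closed cone $K_0\subset K\cup\{0\}$ and all large $r$,*
$$\mathbf P\{|X|>r,X\in K'\}\le C\,\mathbf P\{|X|>r,X\in K_0\}. \tag{4.2}$$
*Then $\mathbf P_x\{\tau>n\}\sim\mathbf E_x[\tau]\cdot\mathbf E[h(X/\sqrt n)]$.*

The proof has two steps. We first show that after a large fixed time the walk may be replaced by Brownian motion. We then compute the effect of each step before that time.

By compactness, we can choose $\Lambda\ge4$ such that
$$y+z\in K\ \text{ and }\ |z|>\Lambda|y|\quad\text{imply}\quad z\in K'. \tag{4.3}$$
It follows that
$$g_{v_r}(y)\le C\Phi(n),\qquad y\in K,\ 1\le r\le\sqrt n. \tag{4.4}$$

### 4.1. Contribution of late jumps

Put $M_i:=\max_{0\le l\le i}\mathbf P_x\{\tau>l\}/\Phi(l+1)$, so that $M_i\ge1/2$.

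**Lemma 4.2.** *For every $\epsilon\in(0,1)$ and $0\le i\le n$,*
$$\mathbf E_x[v_1(S_i);\tau>i]\le C_\epsilon M_i\,(i+1)^\epsilon\,\Phi(n).$$

*Proof.* Apply Lemma 3.2 to $f=v_1$ with $s=1+|y|$ and $D=\{|z|\le\Lambda s\}$. Together with (4.4), this gives for $y\in K$
$$\mathbf E[v_1(y+X);y+X\in K]\le v_1(y)+\frac{C_1v_1(y)}{(1+|y|)^2}+C\Phi(n).$$
Let $l<i$. If $(1+|y|)^2\ge C_1(l+1)/\epsilon$, the middle term is at most $\epsilon v_1(y)/(l+1)$. Otherwise it is at most $C_\epsilon n^{-p/2}(l+1)^{p/2-1}$, because $p>2$. So $c_l:=\mathbf E_x[v_1(S_l);\tau>l]$ satisfies
$$c_{l+1}\le\Big(1+\frac\epsilon{l+1}\Big)c_l+C_\epsilon M_i\Phi(l+1)\Big(\frac{(l+1)^{p/2-1}}{n^{p/2}}+\Phi(n)\Big).$$
By the properties of $\Phi$, the last term is at most $C_2M_i\Phi(n)/(l+1)$, with $C_2$ depending on $\epsilon$. Thus $c_l+C_2M_i\Phi(n)/\epsilon$ grows by a factor of at most $1+\epsilon/(l+1)$ at step $l$. Since $c_0\le C\Phi(n)$, the lemma follows. ∎

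**Proposition 4.3.** *We have $\sup_iM_i<\infty$. Moreover, for $T=4^k-1$ and $n\ge4^{k+1}$,*
$$\big|\mathbf P_x\{\tau>n\}-\mathbf E_x[h_{n-T}(S_T);\tau>T]\big|\le C2^{-\kappa k/2}\Phi(n). \tag{4.5}$$

*Proof.* Let $n\ge3$ and use the grid (3.4) with $J=0$ and endpoint $n$. Put $a_j:=\mathbf E_x[h_{n-t_j}(S_{t_j});\tau>t_j]$. Then $a_0\le Cn^{-p/2}$ and $a_N=\mathbf P_x\{\tau>n\}$.

In block $j$, apply (3.1) on $G$. On $G^c$ use $h_{n-t_{j+1}}\le Cv_{r_j}$, Lemma 3.3 and (4.4). This gives
$$|a_{j+1}-a_j|\le Cr_j^{-\kappa}\,\mathbf E_x[v_{r_j}(S_{t_j});\tau>t_j]+Cr_j^2\,\mathbf P_x\{\tau>t_j\}\,\Phi(n).$$
We have $v_r\le Cv_1+C(r/\sqrt n)^p$ and $\mathbf P_x\{\tau>t_j\}\le M_{t_j}\Phi(r_j^2)$. Also $(r_j/\sqrt n)^p\Phi(r_j^2)\le\Phi(n)$ and $r_j^2\Phi(r_j^2)\le Cr_j^{-\delta}$. Lemma 4.2 with $\epsilon=\kappa/4$ now yields
$$|a_{j+1}-a_j|\le C2^{-\kappa j/2}M_{4^j-1}\Phi(n). \tag{4.6}$$
Sum over $j<N$, divide by $\Phi(n+1)\asymp\Phi(n)$, and take the maximum over $n\le4^k-1$. We obtain
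$$M_{4^k-1}\le C+C\sum_{j<k}2^{-\kappa j/2}M_{4^j-1}.$$
By the discrete Gronwall inequality, $M_i$ is bounded. Summing (4.6) over $k\le j<N$ proves (4.5). ∎

### 4.2. Contribution of early jumps

**Lemma 4.4.** *If $\mathbf E[|X|^p;X\in K']=\infty$, then for every fixed $T$,*
$$\mathbf E_x[h_{n-T}(S_T);\tau>T]=\mathbf E_x[\tau\wedge T]\cdot\mathbf E[h_n(X)]+o(\Phi(n)).$$

*Proof.* The assumption means that $n^{-p/2}=o(\Phi(n))$. The left side equals
$$h_n(x)+\sum_{i<T}\mathbf E_x[D_i(S_i);\tau>i],\qquad D_i(y):=\mathbf E[h_{n-i-1}(y+X)]-h_{n-i}(y).$$
So it suffices to prove, for each fixed $i$, that
$$\mathbf E_x\big[\,|D_i(S_i)-\mathbf E[h_n(X)]|\,;\tau>i\big]=o(\Phi(n)). \tag{4.7}$$

Fix $R\ge1$ and $L>\Lambda R$, and first let $|y|\le R$. On $\{|X|>L\}$, both $h_{n-i-1}(y+X)$ and $h_n(X)$ vanish unless $X\in K'$, by (4.3). We use Lemma 2.3(v) on this event, with base point $X$, and Lemma 2.3(iii) for the remaining terms. This gives
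$$|D_i(y)-\mathbf E[h_n(X)]|\le C_Ln^{-p/2}+C\Big(\frac{R+\sqrt{i+1}}{L\wedge\sqrt n}\Big)^\beta\Phi(n).$$
Since $L$ is arbitrary, the left side is $o(\Phi(n))$ uniformly in $|y|\le R$.

Now let $y\in K$ and $|y|>R$. Use Lemma 2.3(v) with base point $y$ on $\{|X|\le\Lambda(|y|+1)\}$. On the complement use Lemma 2.3(iii) and (4.4). For large $n$ we get
$$|D_i(y)|\le C\omega(R)v_1(y)+C\Phi(n),\qquad\omega(R):=\mathbf E\Big[\Big(\frac{|X|+1}R\wedge1\Big)^\beta\Big].$$
Also $\mathbf E[h_n(X)]\le C\Phi(n)$. By Lemma 4.2, the upper limit of the left side of (4.7) divided by $\Phi(n)$ is at most $C_i\omega(R)+C\mathbf P_x\{|S_i|>R\}$. This tends to $0$ as $R\to\infty$. ∎

### 4.3. Proof for Theorem 4.1

The upper bound is contained in Proposition 4.3.

In case (1) we have $\Phi(n)\asymp n^{-p/2}$. Lemma 4.2 and Fatou's lemma give $\mathbf E_x[|S_T|^p;\tau>T]<\infty$. By (2.1), Lemma 2.3(iii) and dominated convergence,
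$$n^{p/2}\,\mathbf E_x[h_{n-T}(S_T);\tau>T]\to\mathbf E_x[u(S_T);\tau>T].$$
By (4.5), the upper and lower limits of $n^{p/2}\mathbf P_x\{\tau>n\}$ differ by at most $C2^{-\kappa k/2}$ for every $k$, so they coincide. Positivity follows from (3.9).

In case (2), combine (4.5) with Lemma 4.4 and let $k\to\infty$. This proves (4.1). By (2.2) we have $h(y)\ge c(|y|\wedge1)^p$ on $K_0$. Integrating (4.2) therefore gives $\Phi(n)\le Cn^{-p/2}+C\mathbf E[h_n(X)]$, and the last assertion follows. ∎

### 4.4. Limit theorems for regularly varying steps

**Condition 4.5.** The function $\bar F(r):=\mathbf P\{|X|>r,X\in K'\}$ is regularly varying with index $-\alpha$. The law of $X/|X|$ given $\{|X|>r,X\in K'\}$ converges weakly to a law $\varsigma$ with $\varsigma(K)>0$.

Let $\mu$ be the measure $\alpha s^{-\alpha-1}ds\,\varsigma(d\theta)$ in polar coordinates $y=s\theta$. Put $\mathcal L(r):=\mathbf E[|X|^p;X\in K',|X|\le r]$.

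**Theorem 4.6.** *Assume Condition 4.5 and let $x\in K$.*

*(1) If $\alpha<p$, then $\mu(h):=\int h\,d\mu\in(0,\infty)$ and*
$$\mathbf P_x\{\tau>n\}\sim\mu(h)\,\mathbf E_x[\tau]\,\bar F(\sqrt n).$$

*(2) If $\alpha=p$ and $\mathcal L(\infty)=\infty$, then*
$$\mathbf P_x\{\tau>n\}\sim\Big(\int u\,d\varsigma\Big)\mathbf E_x[\tau]\,n^{-p/2}\mathcal L(\sqrt n).$$

*All other cases fall under Theorem 4.1(1).*

*Proof.* Let $\alpha<p$. Karamata's theorem gives $\Phi(n)\asymp\bar F(\sqrt n)$. For fixed $\epsilon>0$ and large $n$, it also gives $\mathbf E[h_n(X);|X|\le\epsilon\sqrt n]\le C\epsilon^{p-\alpha}\bar F(\sqrt n)$. The function $h$ is bounded and continuous and vanishes outside $K$. Hence
$$\mathbf E[h_n(X);|X|>\epsilon\sqrt n]/\bar F(\sqrt n)\to\int_{|y|>\epsilon}h\,d\mu.$$
Let $\epsilon\to0$ and apply (4.1).

Let $\alpha=p$. Then $\mathcal L$ is slowly varying and $r^p\bar F(r)=o(\mathcal L(r))$. So $\Phi(n)\sim n^{-p/2}\mathcal L(\sqrt n)$, and steps longer than $\epsilon\sqrt n$ contribute $o(\Phi(n))$ to $\mathbf E[h_n(X)]$. By Lemma 2.3(v), the functions $\theta\mapsto\lambda^{-p}h(\lambda\theta)$, $0<\lambda\le1$, are equicontinuous on the unit sphere. Thus (2.1) gives $h(y)=u(y)+o(|y|^p)$ as $y\to0$.

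Finally, $\mathbf E[u(X/|X|);|X|>r]\sim\bar F(r)\int u\,d\varsigma$. Integration by parts gives $\mathbf E[u(X);|X|\le\epsilon\sqrt n]\sim\mathcal L(\sqrt n)\int u\,d\varsigma$. Let $\epsilon\to0$ and apply (4.1). ∎

The next theorem describes the surviving paths. As in Xu (2021), the time of the jump has a size-biased law. Let $\mathcal J_n:=n\wedge\inf\{i\ge1:|X_i|>n^{1/4}\}$ and $Y^n_t:=S_{\lfloor nt\rfloor\vee\mathcal J_n}/\sqrt n$ for $t\in[0,1]$.

**Theorem 4.7.** *Assume Condition 4.5 with $\alpha<p$, and let $x\in K$. Under $\mathbf P_x\{\,\cdot\,|\,\tau>n\}$, the pair $(\mathcal J_n,Y^n)$ converges weakly in $\mathbb N\times\mathbf D([0,1],\mathbb R^d)$ to an independent pair $(\mathcal T_x,Y)$ with*
$$\mathbf P\{\mathcal T_x=i\}=\frac{\mathbf P_x\{\tau\ge i\}}{\mathbf E_x[\tau]},\qquad\mathbf P\{Y\in\cdot\}=\frac1{\mu(h)}\int_K\mathbf P\{y+B\in\cdot\,,\,\sigma_y>1\}\,\mu(dy).$$

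*Proof.* Fix $i\ge1$ and a bounded continuous functional $f\ge0$. By the exterior cone condition, $y+B$ leaves $\overline K$ immediately after $\sigma_y$. Donsker's theorem therefore gives, uniformly for $y$ in compact subsets of $K$,
$$\mathbf E_{\sqrt n\,y}\big[f(S_{(\lfloor n\cdot\rfloor-i)^+}/\sqrt n);\tau>n-i\big]\to\mathbf E[f(y+B);\sigma_y>1].$$
Restrict to paths for which $\tau\ge i$, the first $i-1$ steps have length at most $n^{1/4}$, and $X_i/\sqrt n$ lies in a compact $\mu$-continuity subset of $K$. Apply the Markov property at time $i$ and let the subset increase to $K$. We obtain
$$\liminf_{n\to\infty}\frac{\mathbf E_x[f(Y^n);\mathcal J_n=i,\tau>n]}{\bar F(\sqrt n)}\ge\mathbf P_x\{\tau\ge i\}\int_K\mathbf E[f(y+B);\sigma_y>1]\,\mu(dy).$$
By Theorem 4.6(1), the conditional laws are thus asymptotically bounded below by the law of $(\mathcal T_x,Y)$ on non-negative bounded continuous functions. That law has total mass one, so weak convergence follows. ∎

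## 5. A criterion for the Brownian rate

In this section we exclude sharp edges away from the vertex.

**Condition 5.1.** There is $q\in[1,2)$ such that $u(y+se)\le C(s/r)^qu(y+re)$ for all $y\in K$ and $0<r\le s\le|y|$.

This holds with $q=1$ if
$$u(y)\asymp|y|^{p-1}\operatorname{dist}(y,\partial K),\qquad y\in K, \tag{5.1}$$
since then $u(y+se)\asymp(|y|+s)^{p-1}(\operatorname{dist}(y,\partial K)+s)$. Estimate (5.1) is the assumption on $u$ made by Denisov and Wachtel (2024). They note that it holds whenever the spherical section of $K$ is of class $C^{1,\epsilon}$.

**Theorem 5.2.** *Assume Condition 5.1, and let*
$$\mathcal I:=\sum_{m\ge1}m^{-p/2}\,\mathbf E\big[u(X+\sqrt m\,e);\,|X|>\sqrt m\big].$$

*(1) If $\mathcal I<\infty$, then for every $x\in K$,*
$$\lim_{n\to\infty}n^{p/2}\mathbf P_x\{\tau>n\}=V(x):=\lim_{T\to\infty}\mathbf E_x[u(S_T);\tau>T]<\infty.$$
*The function $V$ is positive on $K_+$ and satisfies $V(x)=\mathbf E_x[V(S_1);\tau>1]$.*

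*(2) If $\mathcal I=\infty$, then $n^{p/2}\mathbf P_x\{\tau>n\}\to\infty$ for every $x\in K_+$.*

We take $\Lambda=4$. By Lemma 2.3(i), Condition 5.1 extends to $r\le s\le5(|y|+r)$. By homogeneity, $u(y+\ell e)\asymp\ell^p$ for $y\in K$ and $\ell\ge|y|$. Consequently,
$$u(y+re)\ge c\,r^q(|y|+r)^{p-q},\qquad h_n(y)\le Cn^{-p/2}u(y),\qquad y\in K, \tag{5.2}$$
where the second bound follows from the first and (2.2).

### 5.1. Proof for Theorem 5.2(1)

Let $r=2^j\le\sqrt n$. We first check that $w_r$ is an $(r,q)$-weight. For $y\in K$, the function $(t,z)\mapsto h_t(z)$ solves the heat equation on $(n-r^2/2,n]\times\{|z-y-re|<r\}$. It is bounded there by $h_{n/2}(y+2re)\le Cw_r(y)$, so interior estimates give the bounds on derivatives. For $|z|\le r/2$ we have $w_r(y+z)\ge h_n(y+re/2)\ge cw_r(y)$. For $r/2<|z|\le4(|y|+r)$, (2.2) and Condition 5.1 give
$$w_r(y+z)\le h_n\big(y+(r+|z|)e\big)\le C(|z|/r)^qw_r(y).$$

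Let $\mathcal I_k$ be the part of the series $\mathcal I$ with $4^k\le m<4^{k+1}$. We claim that on $K$,
$$g_{w_r}\le C\zeta_j\,r^{-2}w_r,\qquad\zeta_j:=2^{-\delta j}+\sum_{k\ge j}2^{-(2-q)(k-j)}\mathcal I_k. \tag{5.3}$$
Note that $\sum_j\zeta_j<\infty$, because $q<2$ and $\mathcal I<\infty$.

Put $\ell:=|y|+r$. If $\ell>\sqrt n$, then (2.2) and Condition 5.1 give $w_r(y)\ge c(r/\sqrt n)^q\ge cr^2/n$. Hence
$$g_{w_r}(y)\le\mathbf P\{|X|>\sqrt n\}\le Cr^{-2-\delta}w_r(y).$$
If $\ell\le\sqrt n$, choose $k\ge j$ with $2^{k-1}<\ell\le2^k$. Every $m\in[4^k,4^{k+1})$ satisfies $\ell\le\sqrt m<4\ell$. By (5.2) and monotonicity,
$$g_{w_r}(y)\le Cn^{-p/2}\,\mathbf E[u(X+\ell e);|X|>4\ell]\le Cn^{-p/2}\ell^{p-2}\mathcal I_k.$$
In this case (2.2) and (5.2) give $w_r(y)\ge cn^{-p/2}r^q\ell^{p-q}$. This proves (5.3).

Lemma 3.3 with $H$ the whole space, (5.3) and Gronwall's inequality show that $\mathbf E_y[w_r(S_i);\tau>i]\le Cw_r(y)$ for $i\le16r^2$. A second application of Lemma 3.3 then gives, for $t\le16r^2$,
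$$\mathbf E_y[w_r(S_t);\tau>t,G^c]\le C\big(r^{-\gamma(1-q/2)}+\zeta_j\big)w_r(y). \tag{5.4}$$

Use the grid (3.4) with $J=0$ and $3\le T\le n$. Put
$$a_j:=\mathbf E_x[h_{n-t_j}(S_{t_j});\tau>t_j],\qquad b_j:=\mathbf E_x[w_{r_j}(S_{t_j});\tau>t_j].$$
By Lemma 3.1 and (5.4), these satisfy (3.5) with a summable sequence $\varepsilon_j$ that does not depend on $n$, $T$ or $x$. From (3.6) and (5.2), for $k<N$,
$$a_N\le Cn^{-p/2}u(x+e),\qquad|a_N-a_k|\le Cn^{-p/2}u(x+e)\sum_{j\ge k}\varepsilon_j. \tag{5.5}$$

Fix $T$ and let $n\to\infty$. By Fatou's lemma, $V_T:=\mathbf E_x[u(S_T);\tau>T]$ is finite. By (5.2) and dominated convergence, $n^{p/2}a_N\to V_T$ and $n^{p/2}a_k\to V_{4^k-1}$. So (5.5) shows that $V_T$ is a Cauchy sequence. Taking instead $T=n$ in (5.5), and letting first $n$ and then $k$ tend to infinity, we get $n^{p/2}\mathbf P_x\{\tau>n\}\to V(x)$.

Positivity follows from (3.9). Finally, $\mathcal I<\infty$ implies $\mathbf E[u(x+X+e)]<\infty$. By the first bound in (5.5), we may pass to the limit in $n^{p/2}\mathbf P_x\{\tau>n+1\}=\mathbf E[n^{p/2}\mathbf P_{x+X}\{\tau>n\}]$. This proves harmonicity. ∎

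### 5.2. Proof for Theorem 5.2(2)

By (3.9), it suffices to show that $W(y)=\infty$ for each $y\in K+Ae$. Constants may now depend on $y$.

Letting $n\to\infty$ in (3.7) gives $\mathbf E_y[u(S_T);E_T]\le2u(y)$. If $z\in K+\eta\sqrt Te$ and $|z|>R\sqrt T$, then $u(z)\ge cR^{p-q}T^{p/2}$ by (5.2). By Markov's inequality, (3.8) and (2.1), we can therefore fix $R$ such that for large $T$,
$$\mathbf P_y\big\{E_T,\ S_T\in K+\eta\sqrt Te,\ |S_T|\le R\sqrt T\big\}\ge cT^{-p/2}.$$
By Donsker's theorem, for large $T$ the independent event
$$\max_{l\le T}\big|S_{T+l}-S_T-(R+3)\,l\,e/\sqrt T\big|\le\eta\sqrt T/4$$
has probability at least $c$. Let $H_T$ be the intersection of the two events, and put $\nu:=\inf\{i:|X_i|>\sqrt{i+A^2}\}$. For large $T$, on $H_T$ we have $\tau\wedge\nu>2T$ and
$$|S_{2T}-(R+3)\sqrt T\,e|\le(R+1)\sqrt T.$$

Suppose in addition that $|X_{2T+1}|>2\sqrt T$ and $X_{2T+1}+\sqrt Te\in K$. Then $\nu=2T+1<\tau$. Moreover, $S_\nu\in K+\sqrt Te\subset K+Ae$ and $u(S_\nu)\ge u(X_{2T+1}+\sqrt Te)$. These events are disjoint for different $T$, so (3.9) gives, for some $T_0$,
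$$W(y)\ge c\sum_{T\ge T_0}T^{-p/2}\,\mathbf E\big[u(X+\sqrt T\,e);|X|>2\sqrt T\big].$$
Replacing $2\sqrt T$ by $\sqrt T$ adds at most $C\sum_T\mathbf P\{|X|>\sqrt T\}<\infty$ to this series. By monotonicity, if one term of $\mathcal I$ is infinite, so are all later ones. Hence every tail of $\mathcal I$ diverges, and $W(y)=\infty$. ∎

**Remark 5.3.** Assume (5.1) and $p>3$, and let $\theta\in[0,1)$. Suppose that all sufficiently large values of $X$ satisfy $D:=\operatorname{dist}(X,K)\asymp|X|^\theta$. For such values, $u(X+\sqrt m\,e)$ vanishes when $\sqrt m<D/|e|$. It is at most $C\sqrt m\,|X|^{p-1}$ when $\sqrt m<|X|$, and it is of exactly this order when $2D\le\sqrt m\le|X|/(2|e|)$. Summing over $m$, we find
$$\mathcal I<\infty\quad\Longleftrightarrow\quad\mathbf E|X|^{\,p-1-\theta(p-3)}<\infty.$$
If this moment is infinite, then $n^{p/2}\mathbf P_x\{\tau>n\}\to\infty$ on $K_+$, although $\mathbf E[h(X/\sqrt n)]=O(n^{-p/2})$. So the equivalence in Theorem 4.1(2) does require an assumption such as (4.2).

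## 6. Asymptotic results for excursions

Assume that $X$ takes values in a lattice $\mathbb L$ of covolume $|\mathbb L|$ and that the walk is strongly aperiodic on $\mathbb L$. Quantities belonging to the walk with step $-X$ carry a hat.

**Theorem 6.1.** *Suppose that $X$ and $-X$ satisfy Condition 4.5 with indices $\alpha,\hat\alpha<p$. Then for all $x,y\in K\cap\mathbb L$,*
$$\mathbf P_x\{S_n=y,\tau>n\}\sim\mathcal C\cdot\mathbf E_x[\tau]\,\hat{\mathbf E}_y[\tau]\cdot n^{-d/2}\,\bar F(\sqrt n)\,\hat{\bar F}(\sqrt n),$$
*where $\mathcal C:=|\mathbb L|\int_K\int_Kk_1(z,z')\,\mu(dz)\,\hat\mu(dz')\in(0,\infty)$.*

*Proof.* Put $m:=\lfloor n/3\rfloor$ and $l:=n-2m$. Define
$$\pi_n(dz):=\frac{\mathbf P_x\{S_m/\sqrt n\in dz,\tau>m\}}{\bar F(\sqrt n)},\qquad Q_n(z,z'):=n^{d/2}\,\mathbf P_{\sqrt nz}\{S_l=\sqrt nz',\tau>l\}.$$
Define $\hat\pi_n$ in the same way for the reversed walk started at $y$. Reversing the last $m$ steps gives
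$$\frac{n^{d/2}\,\mathbf P_x\{S_n=y,\tau>n\}}{\bar F(\sqrt n)\,\hat{\bar F}(\sqrt n)}=\iint Q_n(z,z')\,\pi_n(dz)\,\hat\pi_n(dz'). \tag{6.1}$$
By Theorems 4.6 and 4.7 and the homogeneity of $\mu$, the measures $\pi_n$ converge weakly on $K$ to the finite measure with density $z\mapsto\mathbf E_x[\tau]\int_K k_{1/3}(z_0,z)\mu(dz_0)$. The analogous statement holds for $\hat\pi_n$.

By Gnedenko's local limit theorem, $Q_n$ is uniformly bounded. The same theorem shows that the first two thirds of a random walk bridge have a bounded, convergent density with respect to the free walk, when the scaled endpoints converge. By reversal the same holds for the last two thirds. Donsker's theorem then shows that the scaled bridges converge to the Brownian bridge.

A Brownian bridge between two points of $K$ almost surely either stays in $K$ or leaves $\overline K$. Hence $Q_n-|\mathbb L|k_{1/3}\to0$ uniformly over scaled lattice points in compact subsets of $K\times K$. We can now pass to the limit in (6.1), and the limit is finite and positive. The symmetry of $k_t$ and the Chapman–Kolmogorov equation identify it as $\mathcal C\,\mathbf E_x[\tau]\,\hat{\mathbf E}_y[\tau]$. ∎

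## 7. Appendix

*Proof for Lemma 2.3.* For $y\in K$, the segment from $y+re$ to $y+2re$ has length $r|e|$ and lies at distance at least $r$ from $\partial K$. Harnack's inequality gives $u(y+2re)\le Cu(y+re)$, and iteration proves (i) for $u$. The statement for $h_t$ follows from (2.2), whose denominator increases along $e$.

The first two bounds in (ii) follow from (2.2) and (i). For the third,
$$h_t(y)\,h_s(y+\sqrt t\,e)\asymp\frac{u(y)}{u(y+(\sqrt t+\sqrt s)e)}\le Ch_s(y).$$
For $y\in K$ with $|y|\le1$ we have $u(y)\le C|y|^p$ and $u(y+e)\ge c$. This proves (iii) by scaling.

The function $h_t(y)$ solves the heat equation in $K$ and vanishes outside $K$. The cone satisfies a uniform exterior cone condition at all scales. We may therefore apply the interior and boundary Hölder estimates of Ladyženskaja et al. (1968, Chapter III, Theorem 10.1). They bound the left side of (iv) by $C((|z|+\sqrt s)/r)^\beta$ times the supremum of $h_{t'}(y')$ over $|y'-y|\le r$ and $t-r^2/2\le t'\le t$. This supremum is at most $h_{t/2}(y+re)\le Ch_t(y+re)$.

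For (v), put $r:=|y|\wedge\sqrt t$. If $|z|+\sqrt s\le r/2$, use (iv) and (iii). Otherwise bound the two terms separately by (iii). ∎
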